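\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=violet,urlcolor=violet,citecolor=violet}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\LM}{\operatorname{LM}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\UA}{\mathcal{U}_{\mathcal{A}}}
\newcommand{\pp}{\mathfrak{p}}

\title{Two-block shallow ReLU pattern varieties\\ from the equation $UV=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

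\maketitle

\vspace{-1em}
\begin{abstract}
We give a short proof of the theorem of Alexandr, Grillo, Holleben, Mont\'ufar,
and Yu that the ideal of a two-block shallow ReLU pattern variety is generated by
minors. Factoring the matrices that appear in the rank conditions turns these
conditions into the single matrix equation $UV=0$, and classical invariant theory
recovers the minors from it. The same construction shows that these varieties are
normal and Cohen--Macaulay for all layer widths.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Overview}

A shallow ReLU network without biases is linear on each of its activation regions,
and every active hidden neuron adds a matrix of rank at most one to that linear map.
Neurons shared by two regions therefore force polynomial relations between the two
maps. Alexandr and Mont\'ufar~\cite{AM} encoded these relations in the
\emph{two-block pattern variety} and conjectured generators for its ideal. The
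conjecture was proved by Alexandr, Grillo, Holleben, Mont\'ufar, and
Yu~\cite{AGHMY}. The purpose of this paper is to give a simpler proof.

Let $n_0,n_1,n_2\geq1$ be the input, hidden, and output widths, and let
$\mathcal A$ be a pair of activation patterns. Suppose that $a$ neurons belong to
the first pattern alone, $b$ to the second alone, and $c$ to both, where
$a,b,c\geq0$ and $a+b+c=n_1$. The pattern variety $\UA$ is the Zariski closure of
\begin{equation}\label{eq:P}
\cP=\{(A+C,\,B+C):\rank A\leq a,\ \rank B\leq b,\ \rank C\leq c\}
\subseteq\CC^{n_2\times n_0}\times\CC^{n_2\times n_0}.
\end{equation}
We write $I_t(M)$ for the ideal of $t$-minors of a matrix $M$, which is zero if $M$
has no such minors.

\begin{theorem}[{\cite[Theorem~1]{AGHMY}}]\label{thm:main}
Let $X,Y$ be $n_2\times n_0$ matrices of indeterminates. The prime ideal of $\UA$ in
$R=\CC[X,Y]$ equals
\[
I=I_{a+c+1}(X)+I_{b+c+1}(Y)+I_{a+b+1}(X-Y)
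+I_{n_1+1}([X\mid Y])+I_{n_1+1}([X^\top\mid Y^\top]).
\]
\end{theorem}

The idea is to factor the three matrices whose ranks are bounded in the theorem,
instead of the summands $A,B,C$. Write
\[
X=U_1V_1,\qquad -Y=U_2V_2,\qquad Y-X=U_3V_3,
\]
with inner dimensions $a+c$, $b+c$, and $a+b$. The three rank conditions now hold
automatically. What remains is that the three products sum to zero:
\begin{equation}\label{eq:UV}
UV=0,\qquad\text{where}\quad
U=[\,U_1\mid U_2\mid U_3\,],\quad
V=\begin{bmatrix}V_1\\V_2\\V_3\end{bmatrix}.
\end{equation}
The inner dimension of this product is $2n_1$, so the equation does not depend on
how $n_1$ is split into $a,b,c$. In the square case $n_0=n_1=n_2$, a look at leading
monomials shows that the entries of $UV$ generate a prime ideal, and a general
solution of~\eqref{eq:UV} gives a point of $\cP$. Averaging over the choice of
factorizations then proves the theorem in this case. Highest weight vectors reduce
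all other cases to the square one.

\subsection{Related work}

\subsubsection{ReLU pattern varieties}

The proof in~\cite{AGHMY} begins by determining the zero set of $I$. This is done
with the Kronecker canonical form and Pokrzywa's theorem on degenerations of matrix
pencils~\cite{Pok}, or alternatively, in the square case, with dimension estimates
on a stratified incidence variety. Both routes then obtain radicality in the square
case from the Cohen--Macaulay property of determinantal rings, a dimension formula,
a tangent space computation, and Serre's criterion. They finish with Schur
decompositions of the ring and of its ideals.

The proof below needs none of these steps, and it has no separate set-theoretic
part. In their place it uses the fundamental theorems of invariant theory for
$\GL_r$ and Buchberger's criterion. Two ideas are shared with~\cite{AGHMY}. One is
the reduction to the square case. The other is the splitting of $\CC^{n_1}$ into
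three kernels in Lemma~\ref{lem:generic}, which appears
in~\cite[Section~5]{AGHMY}. For pattern varieties with many blocks, see Finkel, Fu,
and Wu~\cite{FFW}.

\subsubsection{Varieties of complexes}

Equation~\eqref{eq:UV} belongs to the theory of varieties of
complexes~\cite{DS,Hun,Kem75}; see~\cite[Section~4.1]{HJPS} for the history. In
particular, Lemma~\ref{lem:prime} is known. It also follows from the work of Conca
and Welker~\cite[Theorem~1.3]{CW}. We include a direct proof so that no difficulty
is left inside a citation. The device of choosing a term order with coprime leading
monomials is used for these ideals in~\cite{CW} and by Pandey, Tarasova, and
Walther~\cite{PTW}.

\subsubsection{Invariant theory}

Studying a variety of matrices as a quotient of a complete intersection is the
method of Kraft and Procesi~\cite{KP}. The closest precedent for our argument is
again~\cite{CW}, where primality passes through invariant theory from entries of a
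matrix product to coordinate sections of a determinantal variety.
Section~\ref{subsec:inheritance} is a highest weight form of the inheritance
principle used by Landsberg--Manivel~\cite{LM} and Landsberg--Weyman~\cite{LW}. The
contribution of this paper is the observation that~\eqref{eq:UV} presents $\UA$ as a
quotient of a variety of complexes, which makes these methods applicable.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and states the textbook facts that we use.
Section~\ref{sec:ideals} proves Theorem~\ref{thm:main}. Section~\ref{sec:sing},
which is not needed for the proof, applies the construction to the singularities of
$\UA$. Section~\ref{sec:conclusion} records two questions.

\subsubsection*{AI Disclosure}

The proof and the text were produced by Claude, an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

From now on we write $n=n_1$ and
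\[
r_1=a+c=n-b,\qquad r_2=b+c=n-a,\qquad r_3=a+b=n-c,
\]
so that $r_1+r_2+r_3=2n$. Let $J\subseteq R$ be the ideal of polynomials vanishing
on $\cP$. A matrix has rank at most $r$ exactly when it is a product with inner
dimension $r$. Hence $\cP$ is a polynomial image of an affine space, and $J$ is
prime. At a point $(X,Y)=(A+C,B+C)$ of $\cP$, we have
\[
X-Y=A-B,\qquad [X\mid Y]=[A\mid 0]+[0\mid B]+[C\mid C],
\]
and similarly for the transposes. Subadditivity of rank gives $I\subseteq J$. Our
task is to prove $J\subseteq I$.

\subsection{Classical tools}

We use the following three facts. For the first two, see~\cite{GW}, where (F1) is
treated in Sections~5.2 and~12.2. For the third, see~\cite[Chapter~2]{CLO}.

\begin{enumerate}
\item[(F1)] \emph{The first and second fundamental theorems for $\GL_r$.}
Let $Z,L,N$ be matrices of indeterminates of sizes $p\times q$, $p\times r$, and
$r\times q$. The homomorphism $\CC[Z]\to\CC[L,N]$ given by $Z\mapsto LN$ has kernel
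$I_{r+1}(Z)$. Its image is the ring of invariants for the action
$(L,N)\mapsto(Lg^{-1},gN)$ of $\GL_r$. (This holds trivially for $r=0$.)

\item[(F2)] \emph{Complete reducibility.}
Let $G$ be a product of complex general linear groups. Every finite-dimensional
rational representation of $G$ is a direct sum of irreducible ones, each generated
by a highest weight vector. If $G$ acts linearly on a polynomial ring $S$, there is
an $S^G$-linear projection $S\to S^G$, called the Reynolds operator.

\item[(F3)] \emph{Buchberger's coprimality criterion.}
Polynomials whose leading monomials are pairwise coprime form a Gr\"obner basis of
the ideal they generate.
\end{enumerate}

\section{Defining ideals}\label{sec:ideals}

\subsection{Square case}\label{subsec:square}

Throughout this subsection, $n_0=n_2=n$. Let $U=(u_{i\ell})$ and $V=(v_{\ell j})$ be
matrices of indeterminates of sizes $n\times2n$ and $2n\times n$. Let
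$S=\CC[U,V]$, and let $\pp\subseteq S$ be the ideal generated by the entries of
$UV$.

\begin{lemma}\label{lem:prime}
The ideal $\pp$ is prime.
\end{lemma}

\begin{proof}
Split $U$ and $V$ into $n\times n$ blocks, so that $UV=U'V'+U''V''$ with $U'$ the
left half of $U$, and put $\Delta=\det U'$. Give $u_{i\ell}$ and $v_{\ell i}$ the
positive weight $4n^2-(\ell-2i)^2$, and choose a term order that compares weights
first. The monomial $u_{i\ell}v_{\ell j}$ has weight
\[
8n^2-2(i-j)^2-2(\ell-i-j)^2.
\]
For a permutation $\sigma$ of $\{1,\dots,n\}$, the weight of
$\prod_iu_{i,\sigma(i)}$ is a constant minus $2\sum_i(\sigma(i)-i)^2$. The leading
monomials are therefore
\[
\LM\bigl((UV)_{ij}\bigr)=u_{i,i+j}\,v_{i+j,j}\quad(1\leq i,j\leq n),
\qquad
\LM(\Delta)=u_{11}u_{22}\cdots u_{nn},
\]
and these $n^2+1$ monomials are pairwise coprime.

By (F3), the entries of $UV$ form a Gr\"obner basis of $\pp$. If $h\neq0$ is a
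remainder modulo this basis, then no $\LM((UV)_{ij})$ divides $\LM(h)$. By
coprimality, none divides $\LM(\Delta h)$, so $\Delta h\notin\pp$. Thus $\Delta$ is
a nonzerodivisor on $S/\pp$, and $S/\pp$ embeds in $(S/\pp)[\Delta^{-1}]$. Once
$\Delta$ is inverted, the relations $UV=0$ say exactly that $V'=-(U')^{-1}U''V''$.
Hence $(S/\pp)[\Delta^{-1}]\cong\CC[U,V''][\Delta^{-1}]$, which is a domain.
\end{proof}

Now partition $U$ and $V$ as in~\eqref{eq:UV}, where $U_k$ has $r_k$ columns and
$V_k$ has $r_k$ rows.

\begin{lemma}\label{lem:generic}
If $f\in J$, then $f(U_1V_1,-U_2V_2)\in\pp$.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\CC^{2n\times n}$ be the set of matrices $V$ whose three blocks
have full row rank and satisfy
\begin{equation}\label{eq:kernels}
\CC^n=\ker V_1\oplus\ker V_2\oplus\ker V_3.
\end{equation}
On the open set where the blocks have full row rank, the kernels have dimensions
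$b,a,c$ and vary algebraically with $V$, so $\Omega$ is Zariski open. It is
nonempty, since we may take the kernels to be complementary coordinate subspaces.
The points $(U,V)\in\cV(\pp)$ with $V\in\Omega$ thus form an open subset of
$\cV(\pp)$ containing $\{0\}\times\Omega$. By Lemma~\ref{lem:prime}, this subset is
dense.

At such a point, put $X=U_1V_1$ and $Y=-U_2V_2$, so that $Y-X=U_3V_3$. Let
$\pi_1,\pi_2,\pi_3$ be the projections associated with~\eqref{eq:kernels}. They have
ranks $b,a,c$ and sum to the identity. Since $X\pi_1=0$, $Y\pi_2=0$, and
$X\pi_3=Y\pi_3$, we get
\[
(X,Y)=(X\pi_2+X\pi_3,\ Y\pi_1+X\pi_3)\in\cP.
\]
So $f(U_1V_1,-U_2V_2)$ vanishes on a dense subset of $\cV(\pp)$. As $\pp$ is prime,
the claim follows from the Nullstellensatz.
\end{proof}

It remains to return from $U,V$ to $X,Y$.

\begin{proposition}\label{prop:square}
If $n_0=n_2=n$, then $J\subseteq I_{r_1+1}(X)+I_{r_2+1}(Y)+I_{r_3+1}(X-Y)$.
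\end{proposition}

\begin{proof}
Let $G=\GL_{r_1}\times\GL_{r_2}\times\GL_{r_3}$ act by
$(U_k,V_k)\mapsto(U_kg_k^{-1},g_kV_k)$. For $n\times n$ matrices of indeterminates
$Z_1,Z_2,Z_3$, consider
\[
\mu:\CC[Z_1,Z_2,Z_3]\longrightarrow S,\qquad Z_k\longmapsto U_kV_k.
\]
This is the tensor product over $\CC$ of three maps of the kind in (F1). Therefore
\[
\im\mu=S^G,\qquad
\ker\mu=I_{r_1+1}(Z_1)+I_{r_2+1}(Z_2)+I_{r_3+1}(Z_3).
\]

Let $f\in J$. By Lemma~\ref{lem:generic}, there are $h_{ij}\in S$ with
\[
f(U_1V_1,-U_2V_2)=\sum_{i,j}h_{ij}\,(UV)_{ij}.
\]
The left side and the entries of $UV$ are $G$-invariant. After applying the Reynolds
operator, we may thus assume that each $h_{ij}$ is invariant, say
$h_{ij}=\mu(q_{ij})$. Then
\[
f(Z_1,-Z_2)-\sum_{i,j}q_{ij}\,(Z_1+Z_2+Z_3)_{ij}\in\ker\mu.
\]
Substitute $(Z_1,Z_2,Z_3)=(X,-Y,Y-X)$. The displayed polynomial becomes $f(X,Y)$,
and the generators of $\ker\mu$ become, up to sign, the minors in the statement.
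\end{proof}

\subsection{Arbitrary input and output dimensions}\label{subsec:inheritance}

Now let $n_0,n_2$ be arbitrary. An element $(P,Q)$ of $\GL_{n_2}\times\GL_{n_0}$
acts on $R$ by sending $f$ to $f(P^\top XQ,P^\top YQ)$. This action preserves
degrees. It preserves $J$ by~\eqref{eq:P}, and it preserves $I$ by the Cauchy--Binet
formula. A highest weight vector, for the upper triangular matrices, is homogeneous
in each row of $[X\mid Y]$ and is unchanged when a multiple of a row is added to a
later row. The same holds for the rows of $[X^\top\mid Y^\top]$.

\begin{lemma}\label{lem:hw}
If a highest weight vector $f\in R$ involves a variable $x_{ij}$ or $y_{ij}$ with
$i>n$ or $j>n$, then $f\in I$.
\end{lemma}

\begin{proof}
Suppose that $i>n$, and regard $f$ as a function of $[X\mid Y]$. It is homogeneous
of positive degree in row $i$, so it vanishes when that row is zero. By invariance,
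it vanishes whenever row $i$ is a linear combination of the first $n$ rows. This is
the case for a product $LN$, with $L\in\CC^{n_2\times n}$ and
$N\in\CC^{n\times2n_0}$, provided the top $n\times n$ block of $L$ is invertible.
Such $L$ are dense, so $f(LN)=0$ identically. By (F1),
$f\in I_{n+1}([X\mid Y])$. If $j>n$, the same argument gives
$f\in I_{n+1}([X^\top\mid Y^\top])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (F2), applied to the elements of $J$ of bounded degree, it suffices to show that
every highest weight vector $f\in J$ lies in $I$. By Lemma~\ref{lem:hw}, we may
assume that $f$ involves only variables $x_{ij},y_{ij}$ with $i,j\leq n$.

Let $E\in\CC^{n_2\times n}$ and $F\in\CC^{n\times n_0}$ have ones on the main
diagonal and zeros elsewhere. For $n\times n$ matrices $X',Y'$, set
$f'(X',Y')=f(EX'F,EY'F)$. Multiplying by $E$ and $F$ does not increase ranks, so
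$f'$ vanishes on the set~\eqref{eq:P} for $n\times n$ matrices.
Proposition~\ref{prop:square} gives
\[
f'\in I_{r_1+1}(X')+I_{r_2+1}(Y')+I_{r_3+1}(X'-Y').
\]
Substitute $X'=E^\top XF^\top$ and $Y'=E^\top YF^\top$; that is, crop $X$ and $Y$ or
pad them with zeros to size $n\times n$. By our assumption on its variables, $f$ is
the image of $f'$ under this substitution. Each of the minors above becomes zero or
a generator of $I$. Hence $f\in I$.
\end{proof}

\section{Singularities}\label{sec:sing}

The remark closing~\cite[Section~4.1]{AGHMY} reports computational evidence that
$R/I$ is Cohen--Macaulay for all widths. Equation~\eqref{eq:UV} confirms this, with
the help of two further results.

Kempf~\cite{Kem75,Kem76} showed that, for $0\leq s\leq p$ and $0\leq t\leq q$ with
$s+t\leq m$, the variety of complexes
\[
\{(U,V)\in\CC^{p\times m}\times\CC^{m\times q}:
UV=0,\ \rank U\leq s,\ \rank V\leq t\}
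\]
has rational singularities. Boutot~\cite{Bou} showed that the quotient of a complex
affine variety with rational singularities by a reductive group again has rational
singularities.

\begin{corollary}\label{cor:rational}
For all $n_0,n_1,n_2$, the variety $\UA$ has rational singularities. In particular,
it is normal and Cohen--Macaulay.
\end{corollary}

\begin{proof}
Let $\cC$ be the variety of complexes with $(p,m,q)=(n_2,2n,n_0)$,
$s=\min\{n,n_2\}$, and $t=\min\{n,n_0\}$. The group
$G=\GL_{r_1}\times\GL_{r_2}\times\GL_{r_3}$ acts on $\cC$ as in
Proposition~\ref{prop:square}. By the two results above, it suffices to show that
$R/J\cong\CC[\cC]^G$.

Define $\psi(U,V)=(U_1V_1,-U_2V_2)$ on $\cC$. By (F2), every invariant on $\cC$
lifts to an invariant of $\CC[U,V]$. So (F1) shows that $\CC[\cC]^G$ is generated by
the entries of the three products $U_kV_k$. These products sum to zero, and hence
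$\psi^*:R\to\CC[\cC]^G$ is surjective.

For $(X,Y)=\psi(U,V)$, the matrices $X,Y,X-Y$ have ranks at most $r_1,r_2,r_3$. The
columns of $X$ and $Y$ lie in the column space of $U$, and their rows lie in the row
space of $V$. Thus $I\subseteq\ker\psi^*$. Conversely, given a point $(A+C,B+C)$ of
$\cP$, factor $A=A'A''$, $B=B'B''$, and $C=C'C''$ with inner dimensions $a,b,c$, and
take
\[
U=[\,A'\ \ C'\mid -B'\ \ {-C'}\mid -A'\ \ B'\,],\quad
V_1=\begin{bmatrix}A''\\C''\end{bmatrix},\quad
V_2=\begin{bmatrix}B''\\C''\end{bmatrix},\quad
V_3=\begin{bmatrix}A''\\B''\end{bmatrix}.
\]
Then $UV=0$, both $U$ and $V$ have rank at most $n$, and $\psi(U,V)=(A+C,B+C)$. So
$\cP\subseteq\psi(\cC)$, which gives $\ker\psi^*\subseteq J$. By
Theorem~\ref{thm:main}, $\ker\psi^*=J$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

The two-block case is tractable because $X$, $Y$, and $X-Y$ satisfy just one linear
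relation, which factors as $UV=0$. With more activation patterns, one can still
factor the linear combinations of blocks that have low rank. In general, this gives
several bilinear matrix equations with shared factors. It would be interesting to
know for which collections of patterns such a system generates a prime ideal.

A second question concerns the ground field. Lemmas~\ref{lem:prime}
and~\ref{lem:generic} hold over every algebraically closed field, but the rest of
the proof relies on (F2). Our argument therefore does not decide whether
Theorem~\ref{thm:main} holds in positive characteristic.

\end{document}
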